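\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Gnp}{\mathcal G(n,p)}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}\ }
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{$\sqrt{n/\log n}$ cops suffice for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cop number of a graph is the least number of cops that can capture a robber moving along its edges. Meyniel conjectured that it is $O(\sqrt n)$ for connected graphs on $n$ vertices, and Pra\l{}at and Wormald proved this bound for the random graph $\Gnp$ with $pn\ge(1/2+\eps)\log n$. We find the best possible bound in their theorem. Under the same hypothesis, the cop number is asymptotically almost surely at most $(\sqrt2\log2+o(1))\sqrt{n/\log n}$, with equality precisely when $pn\sim\sqrt{(n\log n)/2}$. We also determine the cop number up to a factor $1+o(1)$ whenever $\log n\ll pn\ll n$, apart from a family of narrow windows in which its leading constant changes.
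\end{abstract}

\maketitle

\section{Introduction}

\emph{Cops and Robbers} is a game for two players on a finite simple graph $G$, due to Nowakowski and Winkler~\cite{nw} and to Quilliot~\cite{q}. One player places $k$ cops on vertices, not necessarily distinct, and the other then places a robber. In each round every cop may move along an edge, and afterwards the robber may do so. All positions are visible. The cops win if one of them ever shares a vertex with the robber. The least $k$ for which they can force a win is the \emph{cop number} $c(G)$ of Aigner and Fromme~\cite{af}.

Meyniel's conjecture, recorded in~\cite{f}, is that $c(G)=O(\sqrt n)$ for all connected graphs on $n$ vertices. Erde~\cite{erde} recently proved the bound $O(n^{3/4}\log n)$, and showed that the conjecture holds up to a polylogarithmic factor for graphs of polylogarithmic diameter.

We study the binomial random graph $\Gnp$ and write $d=pn$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to 1 as $n\to\infty$. Logarithms are natural.

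For $d=n^{\alpha+o(1)}$ with $1/2<\alpha<1$, Bonato, Pra\l{}at and Wang~\cite{bpw} showed that the cop number has order $(\log n)/p$. Bollob\'as, Kun and Leader~\cite{bkl} obtained $O(\sqrt n\log n)$ for all $d\ge2.1\log n$. \L{}uczak and Pra\l{}at~\cite{lp} found that the exponent zigzags as $\alpha$ varies. The cop number is $\Theta(d^j)$ for $\frac1{2j+1}<\alpha<\frac1{2j}$, and lies between $\Omega(n/d^j)$ and $O(n\log n/d^j)$ for $\frac1{2j}<\alpha<\frac1{2j-1}$. The hard cases for Meyniel's bound are therefore the peaks $\alpha=1/(2j)$ and the range $d=n^{o(1)}$. Pra\l{}at and Wormald dealt with both.

\begin{theorem}[\cite{pw}]\label{t:pw}
Let $\eps>0$, $d\ge(1/2+\eps)\log n$ and $G\in\Gnp$. Then a.a.s.\ $c(G)=O(\sqrt n)$.
\end{theorem}

Their method has been extended to random regular graphs~\cite{pw2} and to random hypergraphs~\cite{dias}. Our main result is the optimal form of Theorem~\ref{t:pw}.

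\begin{theorem}\label{t:main}
Let $\eps>0$, $d\ge(1/2+\eps)\log n$ and $G\in\Gnp$. Then a.a.s.
$$
c(G)\le\big(\sqrt2\log2+o(1)\big)\sqrt{\frac n{\log n}}.
$$
The two sides are a.a.s.\ asymptotically equal if and only if $d\sim\sqrt{(n\log n)/2}$. Moreover, a.a.s.\ $c(G)=O(\sqrt{n\log d}/\log n)$.
\end{theorem}

The constant is $0.980\ldots$. It comes from maximising an asymptotic formula for $c(G)$. To state the formula, put
\begin{align*}
a_j&=\max_{0\le g\le1}g^{j-1}(1-g)=\frac{(j-1)^{j-1}}{j^j}\in\Big[\frac1{ej},\frac1j\Big],\\
H(g,\pi)&=g\log\frac g\pi+(1-g)\log\frac{1-g}{1-\pi},\\
F_j(x)&=\max_{0\le g\le e^{-x}}g^{j-1}H(g,e^{-x}),
\end{align*}
where $0^0=1$. The function $F_j$ decreases continuously from $\infty$ to $0$ on $(0,\infty)$.

\begin{theorem}\label{t:formula}
Let $\log n\ll d\ll n$ and $G\in\Gnp$. Define the integer $j=j(n)$ by $d^{2j-1}\le n<d^{2j+1}$, and put $\mu=d^{2j}/n$. The following hold a.a.s.
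\begin{enumerate}
\item If $\mu\gg\log d$, then $c(G)\sim\dfrac n{jd^j}\log\dfrac\mu{\log d}$.
\item If $\mu=\Theta(\log d)$, then $c(G)\sim xn/d^j$, where $x$ solves $\mu F_j(x)=x\log d$.
\item If $d^{-o(1)}\le\mu\ll\log d$, then $c(G)\sim\dfrac{a_jd^j}{\log d}\log\dfrac{\log d}\mu$.
\item If $d\mu^m\to\infty$ and $d\mu^{m+1}\to0$ for a fixed integer $m\ge2$, then $c(G)\sim a_jd^j/m$.
\item If $d\mu^2\to0$, then $c(G)\sim\max\Big\{a_jd^j,\ \dfrac{n\log d}{(j+1)d^{j+1}}\Big\}$.
\item If $d\mu^m=\Theta(1)$ for a fixed integer $m\ge2$, then
$$
(1-o(1))\,a_jd^j/m\le c(G)\le(1+o(1))\,a_jd^j/(m-1).
$$
\end{enumerate}
\end{theorem}

Every sequence $d(n)$ in this range has a subsequence in one of the six cases, and $j$ may tend to infinity. The leading constant is left open only in (vi), where $d$ is prescribed up to a constant factor by $j$ and $m$. At $p=2\log n/\sqrt n$, case (i) gives $(\log\log n)/p$. So the order $(\log n)/p$ does not extend quite as far down as is stated in the introduction of~\cite{pw}.

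Here is the idea behind the formula. The robber has about $d^j$ possible positions $j$ steps ahead, and any of them within distance $j$ of a cop can be closed to her. Choosing the cops' next move to close as many as possible is a random covering problem. After the robber moves, most of these positions become irrelevant, so nearly all cops are free to solve a new covering problem. The effects of $j$ successive rounds accumulate, and $c(G)$ is the number of cops at which they overcome the growth of the robber's options.

Section~\ref{s:lower} proves the lower bounds by inductive counting in the style of Rosenfeld~\cite{ros}. The constant $a_j$ is already implicit in the weighting argument of Bradshaw, Hosseini, Mohar and Stacho~\cite{bhms} for graphs of high girth. Section~\ref{s:cover} solves the covering problem, using at the peaks a planting argument adapted from Mossel, Niles-Weed, Sun and Zadik~\cite{mnsz}. Section~\ref{s:upper} turns this into a strategy. Gradually thinning out the robber's routes is an idea of~\cite{pw}, where each team of cops is used once. Finishing by means of Hall's theorem goes back to~\cite{bkl,lp}.

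\section{Preliminaries}

Throughout, $G=(V,E)\in\Gnp$ and $(1/2+\eps_0)\log n\le d=o(n)$ for a constant $\eps_0>0$. We write $N(U,i)$ and $S(U,i)$ for the sets of vertices at distance at most $i$ and exactly $i$ from $U$, with $N(U,-1)=\emptyset$. Immaterial roundings are omitted. Put
$$
q=d^j/n,\qquad\Lambda=\log^{10}n,\qquad\lambda=\log n\log^3d.
$$
An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $e^{-\Omega(\lambda)}$. For the inequalities of Chernoff and Hoeffding, and basic facts about components, see~\cite{jlr}.

We pass to subsequences freely. In particular, $j$ is constant or tends to infinity, and one of the conditions (i)--(vi) on $\mu$ holds. Let $K$ be the corresponding expression in Theorem~\ref{t:formula}, with $K=a_jd^j/(m-1)$ in case (vi). We use this notation also when $d=O(\log n)$.

In case (ii) we have $K\log d=d^jF_j(x)$. If $j\to\infty$ and $g=e^{-z/j}$ with $z\ge X>0$, then
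\begin{equation}\label{e:limit}
jg^{j-1}H(g,e^{-X/j})\to e^{-z}\big(z\log(z/X)-z+X\big).
\end{equation}
The left side is uniformly small for large $z$, since $H(g,\pi)\le(1-g)\log\frac{1-g}{1-\pi}$ for $g\le\pi$. So $jF_j(X/j)$ converges locally uniformly to the maximum of the right side over $z\ge X$, which also decreases from $\infty$ to $0$. Hence in case (ii) we may assume that $jx$ tends to a positive constant, and $K=\Theta(d^j/(j\log d))$.

\begin{lemma}\label{l:growth}
Suppose that $Z_1\le y$ and that, given the past, $Z_{i+1}$ is stochastically dominated by a binomial variable of mean $b_iZ_i$, where $b_i\ge b\ge4$. If $1\le\tau=o(by)$, then with probability at least $1-\ell e^{-\tau}$ we have $Z_i\le(1+o(1))yb_1\cdots b_{i-1}$ for all $i\le\ell$. The corresponding statement for lower bounds also holds.
\end{lemma}

\begin{proof}
Apply Chernoff's inequality at step $i$ with relative error $O(\sqrt{\tau/(yb^i)})$. These errors have sum $o(1)$.
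\end{proof}

\begin{lemma}\label{l:typical}
There are constants $\gamma$ and $\sigma_0\in(0,1/4)$ such that the following hold a.a.s., where $V_0$ is the set of vertices of degree at most $2\sigma_0d$.
\begin{enumerate}
\item[(a)] $|V_0|\le n^{1/2-\Omega(1)}$, and $|N(v,i)|\le\gamma d^i$ for all $v$ and $i$. If $d\gg\log n$, then all degrees are $d+O(\sqrt{d\log n})$, so $V_0=\emptyset$, and we may take $\gamma=1+o(1)$.
\item[(b)] $|N(U,i)|\ge\min\{|U|d^i,n\}/\Lambda$ for all $U\subseteq V\setminus V_0$ and $i\ge1$. In particular, $V\setminus V_0$ lies in the giant component.
\item[(c)] If $d\gg\log n$, there is a function $\phi:V\to[1-o(1),1]$ such that for all $v$ and $w$,
$$
\sum_{u\in S(v,1)\setminus\{w\}}\phi(u)\ge\big(1-o(1/\log n)\big)d\,\phi(v).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The degree bounds follow from Chernoff's inequality and, for $V_0$, Markov's inequality. Lemma~\ref{l:growth} with $\tau=3\log n$ then gives (a).

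For $d\ge\log^3n$, part (b) holds with a constant in place of $\Lambda$. This is property (i) of Theorem~3.1 in~\cite{pw}, established for $\Gnp$ in the proof of Theorem~3.4 there. For smaller $d$, choose $U'\subseteq U$ of size at least $|U|/(\gamma d^2)$ with all distances in $U'$ at least 3. Then $|S(U',1)|\ge\sigma_0d|U'|$. While the ball around $U'$ has at most $n/d^3$ vertices, Lemma~\ref{l:growth} applies with $b_i=d(1-O(d^{-2}))$ and $\tau=3|U'|\log n$. A union bound over $U'$ gives $|N(U,i)|\ge\min\{\Omega(|U|d^{i-2}),n/d^3\}$.

For (c), take $\phi=1$ if $d>\log^4n$. Otherwise take $\phi(v)$ proportional to $|S(v,4)|$, which is $(1+o(1))d^4$. By Chernoff's inequality, a.a.s.\ every $v$ satisfies
$$
\sum_{u\in S(v,1)}|S(u,4)|\ge|S(v,5)|\ge(d-1)|S(v,4)|.
$$
So the sum in (c) is at least $(d-3)\phi(v)$.
\end{proof}

When we expose $G$ in stages, we never condition on these properties. We simply stop if the exposed edges contradict them.

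\begin{lemma}\label{l:hall}
Suppose that Lemma~\ref{l:typical}(b) holds, $\kappa\ge\Lambda^2$ and $\kappa d^i\ge n\Lambda^2$. Then $\kappa$ cops can be placed so that they can occupy any set of at most $\kappa/\Lambda^2$ vertices of $V\setminus V_0$ within $i$ moves.
\end{lemma}

\begin{proof}
Place the cops independently and uniformly. For each such set $U$, the expected number of cops in $N(U,i)$ is at least $\Lambda|U|$. There are fewer than $|U|$ with probability at most $e^{-\Lambda|U|/8}$. Take a union bound and apply Hall's theorem.
\end{proof}

A non-backtracking walk of length $\ell$ starting in a set $\Gamma$ is \emph{regular} for $\Gamma$ if it is the only walk of length at most $\ell$ from $\Gamma$ to its last vertex. Otherwise it is \emph{irregular}. Let $e_i(\Gamma)$ count the edges outside a breadth-first forest rooted at $\Gamma$ whose nearer end is at distance $i-1$ from $\Gamma$. Note that $e_1(v)=0$ for a single vertex $v$.

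\begin{lemma}\label{l:walks}
A.a.s.\ $e_i(\Gamma)=O(|\Gamma|\log n+|\Gamma|^2d^{2i}/n)$ for all $i$ and $\Gamma$, and if $d\le n^{1/8}$ then $e_2(v)\le3$ for all $v$. Moreover, if $d^\ell=o(n)$, the number of irregular walks of length $\ell$ from any $\Gamma$ is
$$
O\Big(\sum_{i=1}^\ell e_i(\Gamma)d^{\ell-i}\Big).
$$
\end{lemma}

\begin{proof}
Given the forest, $e_i(\Gamma)$ is dominated by $\Bin(\gamma^2|\Gamma|^2d^{2i-1},p)$. Union bounds give the first two assertions.

Let the shortest irregular initial segment of a walk have length $i$ and last edge $uw$. Then $u\in S(\Gamma,i-1)$, and the only neighbour of $u$ nearer to $\Gamma$ is its predecessor on the walk. So either $w\in S(\Gamma,i-1)$, or $w\in S(\Gamma,i)$ and $w$ has at least two neighbours in $S(\Gamma,i-1)$. There are at most $2e_i(\Gamma)$ such pairs $(u,w)$, and each determines the segment.

It remains to bound the largest number $w_\ell$ of non-backtracking walks of length $\ell$ from one vertex. We have just shown that
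$$
w_\ell\le\gamma d^\ell+\max_v\sum_{i=2}^\ell2e_i(v)w_{\ell-i}.
$$
Since $\sum_{i=2}^\ell e_i(v)d^{-i}=o(1)$, induction gives $w_\ell\le2\gamma d^\ell$.
\end{proof}

\section{Lower bound}\label{s:lower}

In this section $d\gg\log n$. We first prove a general criterion, in which $j$ has slightly more freedom than in Theorem~\ref{t:formula}.

\begin{theorem}\label{t:lower}
Let $j\ge1$ be such that $\mu=d^{2j}/n$ lies in $(1/d,\,d\log^2d]$, and put $q=d^j/n$. Let $k\gg j$ and fix $\delta\in(0,1)$. Then a.a.s.\ $c(G)>k$ under either of the following conditions.
\begin{enumerate}
\item[(a)] For a fixed integer $m\ge1$ we have $d\mu^{m+1}\to0$ and $mk\le(1-\delta)a_jd^j$.
\item[(b)] For some $0<\theta=o(\log d)$, the numbers
$$
\pi=e^{-(1+\delta)kq},\qquad s_0=-\theta^{-1}\log(1-\pi+\pi e^{-\theta}),\qquad s=s_0^{1+\delta}
$$
satisfy $s^j\ge d^{-1+\delta}$ and $k\log d\le(1-\delta)\theta a_j(sd)^j$.
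\end{enumerate}
\end{theorem}

Put $s=1$ and $A=mk$ under (a), and $A=(k\log d)/\theta$ under (b). With $\beta=sd$, both conditions give
$$
A\le(1-\delta)a_j\beta^j,\qquad\beta^j\ge d^{j-1+\delta},\qquad\beta\gg j.
$$
For the last relation, note that $\beta\ge d/e$ if $j\ge\log d$, and $\beta\ge d^\delta$ always.

Since $G$ is a.a.s.\ connected, we may assume that all cops start at one vertex $z$ of our choice. Fix their strategy and a vertex $v_0$. Given a non-backtracking walk $v_0v_1\ldots$, let the robber enter the game at $v_j$ and follow the walk. For $t\ge j$, let $C_t$ list the cops' positions after their reply to $v_t$; they stay put after a capture. For $t<j$, put $C_t=(z,\dots,z)$. Call $v_0\ldots v_\ell$ \emph{safe} if
$$
\dist(v_{t+j},C_t)>j\qquad\text{for }0\le t\le\ell-j.
$$
A robber who follows a safe walk is not caught along it.

The \emph{weight} of a walk is the value of $\phi$ at its last vertex. If $P$ is a safe walk of length $t-1\ge0$, a \emph{candidate} is a non-backtracking extension of $P$ to length $t+j$ whose first $t+j-1$ steps form a safe walk.

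\begin{lemma}\label{l:key}
A.a.s.\ the following holds for every $z$, every strategy and every safe walk $P$. If $P$ has $\rho$ safe extensions by one step and its candidates have total weight $W$, then the safe candidates have total weight at least
$$
sW-\rho\big(A+o(\beta^j/j)\big)-o(\beta^{j+1}/j).
$$
\end{lemma}

\begin{proof}
Let $v=v_{t-1}$ be the last vertex of $P$.

\step{Condition (a)}
By Lemma~\ref{l:walks}, there are $O(d^{j-1}\log n+d^2\mu)=o(d^{j+1}/j)$ irregular walks of length $j+1$ from $v$. It suffices to show that each cop makes at most $m\rho+o(d)$ of the other candidates unsafe.

Fix $v$ and the position $c$ of the cop in $C_{t-1}$. Expose all pairs meeting $N(v,j)\cup N(c,j-2)$. This determines the regular walks of length $j+1$ from $v$ whose penultimate vertex is outside $N(c,j)$. Let $L$ be the set of their ends, and $L_u$ the set of those reached through the neighbour $u$ of $v$. Then $L$ is disjoint from $N(c,j-1)$.

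Next expose the pairs meeting $N(c,j-1)$. Vertices of $L$ enter $N(c,j)$ independently, each with probability at most $2q$. The expected number that do is at most $4d\mu=o(d)$. The sets $N(c',j-1)$ for $c'\in N(c,1)$ are now known, and they lie in $N(c,j)$. Hence the variables
$$
Z_u=\max_{c'\in N(c,1)}\big|\big(L_u\setminus N(c,j)\big)\cap N(c',j)\big|
$$
depend on disjoint sets of unexposed pairs, and $\Prob(Z_u\ge i)\le2d(4\mu)^i$. Thus $\E e^{(Z_u-m)_+}=1+o(1)$. As $d\gg\log n$, with probability $1-o(n^{-2})$ we have
$$
|L\cap N(c,j)|+\sum_u(Z_u-m)_+=o(d).
$$
A union bound over $v$ and $c$ finishes this case.

\step{Condition (b)}
Choose $R$ with $j\ll R\ll d$ and $Rp\to0$, and with $R\le\log n$ if $j<10$. Split the $\rho$ safe choices of $v_t$ into at most $\rho/R+1$ groups of size at most $R$. Consider a group $\Gamma$. Write $C=C_{t-1}$, and $C^u$ for the cops' reply to $u\in\Gamma$.

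We describe this situation by a code that does not depend on $G$. It records $v$, $\Gamma$, $C$ and $\min\{t,j\}$. It also records the preceding $j-1$ moves of each cop, read backwards, and the move of each cop in each reply $C^u$. A move is recorded as the rank of a neighbour in an adjacency list, or as 0 for a pass. As $k\gg j$, the number of codes with a given $|\Gamma|$ is at most
\begin{equation}\label{e:codes}
\exp\big((1+o(1))|\Gamma|k\log d+O(k\log n)\big).
\end{equation}

Fix a code and expose all pairs meeting $N(\Gamma,j-1)\cup N(C,j-2)$. This decodes the earlier positions of the cops. For $0\le i<j$, it also reveals every path of length at most $j$ from $C_{t+i-j}\subseteq N(C,j-1-i)$ to $N(\Gamma,i)$. So we know the candidates through $\Gamma$ whose last $j$ steps are regular for $\Gamma$. Let $L$ be the set of their ends, and $L_u$ the part reached through $u$. The set $L$ avoids $N(C,j-1)$, and the only exposed edge at a vertex of $L$ leads to its predecessor, which is outside $N(C,j)$.

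Now expose all pairs not meeting $L$. In decoding the replies, we list neighbours outside $L$ first. Thus each $C^u\setminus L$ is known, and it equals $C^u$ unless $j=1$. The sets $N(C^u,j-1)\setminus L$ and $Q=\bigcup_{u\in\Gamma}N(C^u,j-2)$ are also known, since $Q$ avoids $L$.

For $w\in L_u$, expose the remaining pairs from $w$ to $(N(C^u,j-1)\setminus L)\cup Q$ and \emph{charge} them to $w$. Discard $w$ if one of them is an edge. Then expose all other pairs between $L$ and $V\setminus L$. If $j=1$, also discard the at most $k|\Gamma|$ vertices of $L$ occupied in some reply. Every set $N(C^u,j-1)$ is now known, and its vertices in $L$ have been discarded. Finally, for each undiscarded $w\in L_u$, expose the pairs from $w$ to $N(C^u,j-1)\cap L$ and charge them to $w$.

No pair is charged twice, and each $w$ is charged at most $(1+o(1))kd^{j-1}$ pairs, because $R=o(d)$. We may answer these queries from a separate sequence of coins for each $w$. So the number of vertices with no charged edge dominates $\Bin(|L|,\pi)$. All but at most $k|\Gamma|=o(A|\Gamma|)$ of them are ends of safe candidates. The exponential Markov inequality gives
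$$
\Prob\big(\Bin(|L|,\pi)\le s_0|L|-y/\theta\big)\le e^{-y}.
$$
By~\eqref{e:codes} and $\log n=O(j\log d)$, a.a.s.\ every code has at least
$$
s_0|L|-(1+o(1))A|\Gamma|-O(jA)
$$
safe candidates. Summed over the groups, the subtracted terms are $(1+o(1))\rho A+O(jA)$, which is within the allowed error.

We may pass from numbers to weights if we replace $s_0$ by $s$. This is clear when $\phi=1$. Otherwise $d\le\log^4n$, so $s_0\to1$, and $(1+o(1))(1-s_0)\le1-s$.

It remains to account for the irregular candidates, using Lemma~\ref{l:walks}. If $j\ge10$, we view them as irregular walks of length $j+1$ from $v$, of which there are $O(d^{j-1})=o(\beta^{j+1}/j)$. If $j<10$, their number is $\rho\cdot O(d^{j-1}\log n+R\mu)$. This is $o(\rho\beta^j)$ for $j\ge2$. For $j=1$ it is $o(\rho d)$, so its contribution to $sW$ is $o(\rho\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
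Let $W_t$ be the total weight of the safe walks of length $t$. Put $b=(1-1/j)\beta$ if $j\ge2$, and $b=\delta\beta/2$ if $j=1$. We show by induction that $W_{i+1}\ge bW_i$ for all $i$. Then there are arbitrarily long safe walks, so the strategy does not win.

For $i<j-1$ the claim follows from Lemma~\ref{l:typical}(c). A uniformly random $z$ is within distance $j$ of a given vertex with probability at most $2q=o(1/j)$. So some $z$ makes the claim true for $i=j-1$. For $t\ge1$, summing Lemma~\ref{l:key} over $P$ gives
$$
W_{t+j}\ge(1-o(1/j))\beta W_{t+j-1}-\big(A+o(\beta^j/j)\big)W_t-o(\beta^{j+1}/j)W_{t-1}.
$$
By induction, $W_t\le W_{t+j-1}/b^{j-1}$ and $W_{t-1}\le W_{t+j-1}/b^j$. Hence
$$
\frac{W_{t+j}}{W_{t+j-1}}\ge\beta-(1-\delta)\frac{a_j\beta^j}{b^{j-1}}-o(\beta/j)=\beta-(1-\delta+o(1))\frac\beta j\ge b.\qedhere
$$
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:formula}]
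Condition (a) gives cases (iv) and (vi), and the first term in (v). For the other cases let $k=(1-\eps)K$, and take $\delta$ sufficiently small. The function $\theta\mapsto\theta s_0$ is concave and vanishes at 0, so $s_0$ is at least its derivative. With Bernoulli's inequality this gives
\begin{equation}\label{e:s}
s_0\ge\big(1+e^\theta(\pi^{-1}-1)\big)^{-1}\ge\pi^{e^\theta}.
\end{equation}

In case (iii), take $\theta=(1-\delta)\log(\log d/\mu)$. Then $jkqe^\theta\to0$, so $s^j\to1$ and (b) holds.

In case (i), put $X=\log(\mu/\log d)$ and $\theta=\delta$. By~\eqref{e:s}, $s^j\ge e^{-(1-\eps/2)X}\ge d^{-1+\delta}$. Hence
$$
a_j(sd)^j\ge e^{\eps X/2}\frac{n\log d}{ejd^j}\gg K\log d,
$$
and (b) holds. If the second term in (v) is the larger, then $d<d^2\mu=O(d\log d)$. The same calculation with $j+1$ in place of $j$ gives that term.

In case (ii), put $\pi_*=e^{-x}$. Fix $z>\lim jx$ such that $g=e^{-z/j}$ satisfies $g^{j-1}H(g,\pi_*)\ge(1-\eps/4)F_j(x)$. Take
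$$
\theta=\log\frac{\pi_*(1-g)}{g(1-\pi_*)}=\Theta(1),\qquad s_*=-\theta^{-1}\log(1-\pi_*+\pi_*e^{-\theta}).
$$
Substitution shows that $\theta(s_*-g)=H(g,\pi_*)$. By the definition of $a_j$,
$$
\theta a_j(s_*d)^j\ge\theta d^jg^{j-1}(s_*-g)\ge(1-\eps/4)K\log d.
$$
Since $\pi\ge\pi_*$ and $s_*\ge g$, we have $s^j\ge e^{-\delta z}s_*^j$. So (b) holds for small $\delta$.
\end{proof}

\section{Upper bound---covering result}\label{s:cover}

Fix a small $\eps>0$ and suppose that $d\le n^{1-\Omega(1)}$, so that $K\ge n^{\Omega(1)}$.

For the upper bound we shift the index in part of case (i). If $j\ge2$ and $\mu>d^{0.1}$, we replace $j$ by $j-1$, update $\mu$ and $q$ accordingly, keep $K$, and regard this range as part of case (v). Now $\mu>d^{-1.9}$, and $\mu\le d^{0.1}$ unless $j=1$. Throughout the enlarged case (v),
$$
K\sim\max\Big\{a_jd^j,\ \frac{n\log(d^2\mu)}{(j+1)d^{j+1}}\Big\}.
$$
We call the range $\mu\le d^{-0.9}$ the \emph{valley}. The formulas for $K$ give
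\begin{equation}\label{e:K}
\begin{gathered}
jKdq\ge d^{0.09}\ \text{ outside the valley},\qquad jKdq=\Omega(\log d)\ \text{ in it},\\
K\ge d^{j-0.1}/j\ \text{ if }j\ge2.
\end{gathered}
\end{equation}
We speak of the \emph{sparse} case if $\log d\le(\log\log n)^2$, and of the \emph{dense} case otherwise. In the dense case, every fixed positive power of $d$ exceeds every fixed power of $\log n$. In the sparse case, $K=n^{1/2+o(1)}$ and $j\gg\log d$. Put $\eta=1/\log\log n$ and
$$
\zeta=\begin{cases}
(1+\eps/4)\frac j{j+1}\log(d^2\mu)&\text{in the valley},\\
0.2\log d&\text{outside the valley, dense case},\\
100\log d&\text{outside the valley, sparse case}.
\end{cases}
$$

A \emph{covering instance} has $M$ elements and $k$ players, each with $D$ \emph{options}. Each option is a set that contains each element with probability $q'$, all independently. A \emph{solution} gives each player a \emph{block}, which is a subset of one of that player's options. The blocks must be disjoint, and if $j\ge2$ they must have size at most $d^{0.2}$. An element is \emph{covered} if it lies in a block.

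\begin{theorem}\label{t:cover}
Let $k\ge(1+\eps)K$, $q'\sim q$ and $D\sim d$. The following hold w.o.p.
\begin{enumerate}
\item[(a)] If $j\ge2$, $0\le z\le\zeta$ and $M\sim d^je^{-z(j-1)/j}$, some solution leaves at most $e^{-(z+2\eta)/j}M$ elements uncovered. The probability bound is uniform in $z$.
\item[(b)] Let $j=1$ and $M\sim d$. In the valley, some solution leaves at most $de^{-\zeta}$ elements uncovered. Outside it, some solution covers everything, even if we only assume $D=\Omega(\min\{d,n/K\})$.
\end{enumerate}
\end{theorem}

A greedy choice will do in most cases. At the peaks with bounded $j$ we need the following lemma, whose proof adapts that of the spread lemma in~\cite{mnsz}.

\begin{lemma}\label{l:plant}
Fix $0<g<\pi<1$ and $c>0$. Suppose that $k,D\to\infty$, $(1-q')^k\to\pi$, $M=\Theta(k\log D)$ and $MH(g,\pi)\le(1-c)k\log D$. Then for each fixed $\delta>0$, with probability $1-O(2^{-k})$ one can choose an option for each player so that their union misses at most $(g+O(\delta))M$ elements.
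\end{lemma}

\begin{proof}
Let $\nu_0$ be the law of $k$ independent options. Define a law $\nu$ on $k$-tuples of sets by treating the elements independently as follows. With probability $g$ an element lies in no set. Otherwise its memberships follow $\nu_0$, conditioned on there being at least one.

For $I\subseteq[k]$, let $L_I$ be the density of the $I$-marginal of $\nu$ with respect to that of $\nu_0$. The relative entropy $\E_\nu\log L_I$ depends only on $|I|$. By the chain rule and convexity of relative entropy, its increments in $|I|$ are nondecreasing. So it is at most $(1+o(1))MH(g,\pi)|I|/k$.

Call a tuple \emph{typical} if $D^{-|I|}L_I\le8^{-k}$ whenever $|I|\ge\delta k$, and any $(1-\delta)k$ of its sets miss at most $(g+O(\delta))M$ elements. Both $\log L_I$ and the number of missed elements are sums of $M$ independent bounded variables, and $k=o(M)$. By Hoeffding's inequality and a union bound over $I$, a sample from $\nu$ is typical with probability $1-O(2^{-k})$.

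Choose $\alpha\in[D]^k$ uniformly. Replace the options indexed by $\alpha$ with a sample from $\nu$, and call the new instance $Y$. Its law has density
$$
Z=D^{-k}\sum_{\tau\in[D]^k}L_{[k]}(Y_\tau)
$$
with respect to the original law, so $\Prob(Z\le2^{-k})\le2^{-k}$. Given $Y$, choose $\tau$ with probability proportional to $L_{[k]}(Y_\tau)$. This is the conditional law of $\alpha$, so $Y_\tau$ also has law $\nu$.

Given $\alpha$ and a typical $Y_\alpha$, the indices that agree with $\alpha$ exactly on $I$ contribute at most $D^{-|I|}L_I(Y_\alpha)$ to the expectation of $Z$. Hence $\tau$ agrees with $\alpha$ in at least $\delta k$ places with probability at most $O(2^{-k})+2^k\cdot2^k\cdot8^{-k}$. So with probability $1-O(2^{-k})$, the tuple $Y_\tau$ is typical and at least $(1-\delta)k$ of its sets belong to the original instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cover}]
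We pass to a subsequence on which $z$ converges or tends to infinity. All failure probabilities below are $\exp(-n^{\Omega(1)})$, so uniformity follows.

We start with three greedy estimates. Take the players one at a time, and let $U$ be the current number of uncovered elements. For $j\ge2$ we never need $U$ to drop below $Me^{-(\zeta+1)/j}=n^{\Omega(1)}$.

\smallskip\noindent\textbf{(G1)} If $m=O(\log d)$ and $D\,\Prob(\Bin(U,q')\ge m)\to\infty$ throughout, then $(1+o(1))y/m+\sqrt K$ players cover $y$ more elements. Indeed, each player can cover $m$ new elements with probability $1-o(1)$. Splitting the uncovered elements into $m$ parts shows that, for $U\ge m$,
\begin{equation}\label{e:tail}
\Prob(\Bin(U,q')\ge m)\ge\min\{1/2,\,Uq'/(4m)\}^m.
\end{equation}

\noindent\textbf{(G2)} With blocks of size one, $U$ can be reduced from $U_0$ to $U_1$ by
$$
U_0-U_1+\frac{\log(U_0/U_1)}{Dq'}+o(K)
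$$
players. When $j=1$ and $U_1=0$, replace the logarithm by $1+\log U_0$. Indeed, the waiting times are independent geometric variables with means at most $1+1/(Dq'U)$. In all our applications these means are at most $Kn^{-\Omega(1)}$, which gives concentration. Outside the valley, the logarithmic term is $o(K)$ by~\eqref{e:K}.

\smallskip\noindent\textbf{(G3)} Outside the valley, if $U=d^je^{-w}$, then $y$ more elements can be covered by
$$
O\Big(\frac y{\log d}\log\Big(2+\frac{e^w\log d}\mu\Big)\Big)+o(K)
$$
players. To see this, work in stages that each halve $U$, the last perhaps incomplete. In a stage put $L=\log(2+\log d/(Uq))$ and $m=\lfloor\log d/(10L)\rfloor$. If $m=0$ or $U\le\sqrt K$, finish by (G2). Otherwise~\eqref{e:tail} is at least $d^{-1/2}$, and (G1) applies. Either way the cost is $O(L/\log d)$ per element, apart from $o(K)$ in total. Since $L$ grows by at most $\log2$ per stage, the costs sum as claimed.

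\step{Case (i)}
Put $X=\log(\mu/\log d)=jKq$. Let $(1+\eps/2)K$ players use their first options. These miss at most $Me^{-(1+\eps/3)X/j}+o(K)$ elements. For $j\ge2$, cutting the blocks down to size $d^{0.2}$ loses only $o(K)$ more, since the size $B$ of an option satisfies $\E\exp((B-d^{0.2})_+)=1+o(1)$. By (G2), $o(K)$ further players remove these $o(K)$ terms.

If more has to be covered, we may suppose that $d^je^{-w}$ elements remain, where
$$
w=\frac{(j-1)z+(1+\eps/3)X}j+o(1)\ge(1+\eps/4)X.
$$
Only a fraction $O(w/j)$ of them still has to be covered. By (G3) this takes $O(w^2e^{X-w}n/(jd^j))+o(K)=o(K)$ players. This settles case (i) for every $j$, and we exclude it from now on.

\step{Part (a) when $z\to\infty$}
We must cover $y=O(ze^{-z/2}d^j/j)$ elements. Outside the valley,
\begin{equation}\label{e:K2}
K=\Omega\Big(\frac{d^j}{j\log d}\log\Big(2+\frac{\log d}\mu\Big)\Big),
\end{equation}
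so (G3) uses $O(z^2e^{-z/2}K)+o(K)=o(K)$ players. In the valley $y=o(K)$, and (G2) uses at most $(\zeta+2\eta)/(jDq')+o(K)\le(1+\eps/2)K$ players.

\step{Part (a) when $z\to z_0<\infty$}
Now $U=\Theta(d^j)$ throughout. By the definition of $a_j$, we must cover $y\le(1+o(1))a_jd^j$ elements. We show that $(1+2\eps/3)K$ players suffice.

In case (v), use (G2); its logarithmic term is $o(K)$ by~\eqref{e:K}. In cases (iv) and (vi), use (G1) with blocks of size $m$ and $m-1$ respectively. In case (iii), use (G1) with
$$
m=\Big\lfloor\frac{\log d}{(1+\eps/2)\log(\log d/\mu)}\Big\rfloor\to\infty.
$$
Here~\eqref{e:tail} is at least $(\mu/\log d)^m\ge d^{-1/(1+\eps/2)}$.

In case (ii), suppose first that $j\to\infty$, and let $X=\lim jx$. An option contains on average $(1+o(1))\xi$ uncovered elements, where $\xi=\mu e^{-z_0}$. Also $y/K\le(1+o(1))m_0$, where $m_0=\xi\max\{1,z_0/X\}$. By~\eqref{e:limit} and the definition of $x$,
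$$
m_0\log(m_0/\xi)-m_0+\xi\le(1+o(1))\log d.
$$
The left side is convex in $m_0$ and vanishes at $\xi$. So for $m=\lfloor m_0/(1+\eps/2)\rfloor$, Stirling's formula gives $\Prob(\Bin(U,q')\ge m)\ge d^{-1/(1+\eps/2)-o(1)}$, and (G1) applies.

Suppose instead that $j$ is constant. Put $g_0=e^{-z_0/j}$ and $\pi=\lim e^{-(1+\eps/2)x}$. By the definition of $x$,
$$
MH(\min\{g_0,\pi\},\pi)\le(1+o(1))K\log d.
$$
So Lemma~\ref{l:plant} applies to $(1+\eps/2)K$ players and a fixed $g$ slightly below $\min\{g_0,\pi\}$. Since $d=n^{\Omega(1)}$, w.o.p.\ all options have size at most $d^{0.2}$.

\step{Part (b)}
Outside the valley, the argument for bounded $z$ applies to $j=1$ as well. For any fixed $g_0>0$, it leaves at most $g_0d$ elements uncovered using $(1+2\eps/3)K$ players. By (G3) and~\eqref{e:K2}, another $O(g_0\log(2/g_0))K$ players cover the rest. Take $g_0$ small.

In the valley, take $k=(1+\eps)K$, so that $k\ge(1+\eps/2)M$. Join each player to the elements of all that player's options. In this random bipartite graph, an element has expected degree $Y\sim k\mu$, so $Y\ge(1+\eps/2)\zeta$. The probability that some $s$ elements have fewer than $s$ neighbours is at most
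$$
\binom Ms\sum_{i<s}\frac{(sY)^i}{i!}e^{-sY(1-s/k)}\le\Big(\frac{e^2YM}s\,e^{-Y(1-s/k)}\Big)^s.
$$
The base tends to zero for $de^{-\zeta}\le s\le\eps k/10$, and also for $\eps k/10\le s\le M$. As $de^{-\zeta}\ge d^{0.4}$, the defect form of Hall's theorem completes the proof.
\end{proof}

\section{Upper bound}\label{s:upper}

We now show that the cops can use Theorem~\ref{t:cover} in every round. The next theorem completes the proof of Theorem~\ref{t:formula}.

\begin{theorem}\label{t:upper}
A.a.s.\ $c(G)\le(1+o(1))K$ if $d\gg\log n$, and $c(G)=O(K)$ if $d=O(\log n)$.
\end{theorem}

If $d=n^{1-o(1)}$, then $K\sim(\log n)/p$, and a fixed set of $(1+\eps)K$ vertices is a.a.s.\ dominating. We may therefore adopt the assumptions and the indexing of Section~\ref{s:cover}.

Put a stationary guard on each vertex of $V_0$. In the sparse case, also guard every $v$ for which $N(v,j/4)$ contains a cycle. The expected number of such $v$ is $O(jd^{j/2+1})=n^{1/4+o(1)}$. So there are $o(K)$ guards, and the robber is confined to the giant component.

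\begin{observation}\label{o:nb}
At the cost of one more cop, we may assume that the robber never pauses and never reverses her previous move.
\end{observation}

\begin{proof}
The extra cop walks to the robber's starting vertex and then follows her trail, omitting edges that she has retraced. Each pause or reversal shortens the remaining trail, so there are only finitely many. After each one, the other cops return to their initial positions and start their strategy again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper} for $j\ge2$]
Round $t\ge0$ begins with the robber at $v_t$ and the cops to move. Put
$$
h=\lfloor j/2\rfloor,\qquad z_t=\min\{\zeta,\eta\lfloor t/j\rfloor\},\qquad g_t=e^{-z_t/j},\qquad T=j(\lceil\zeta/\eta\rceil+2).
$$
Then $T=O(\log n\log\log n)$ and $g_t\ge d^{-0.38}$. In the sparse case $g_t=1-o(1)$, and we put $r=40$. In the dense case we put $r=1$ in the valley and $r=0$ outside it.

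The \emph{main team} starts on a uniformly random set of vertices. It has $(1+2\eps)K$ cops if $d\gg\log n$, and a large constant times $K$ cops otherwise. There are also $T+2$ \emph{reserve teams} of $K/\Lambda$ cops each, so $o(K)$ cops in all. By~\eqref{e:K} and Lemma~\ref{l:hall}, each reserve team can occupy any $K/\Lambda^3$ unguarded vertices in $j+r+1$ moves.

The strategy uses coin flips, all made before the game, and explores $G$ as play proceeds. The exploration builds a tree rooted at $v_0$. While the robber moves down this tree, her first $T+r+1$ moves are specified by $v_0$ and the ranks of the children that she chooses. There are at most $n(\gamma d)^{T+r+1}=e^{o(\lambda)}$ specifications. We fix one and show that the estimates below hold w.o.p., stopping at the first failure. By the union bound, a.a.s.\ some outcome of the coins makes them hold for all plays at once.

\step{Step 1: the exploration}
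To \emph{expand} a discovered vertex is to query all pairs between it and the undiscovered vertices. The neighbours found become discovered, and are its \emph{children}.

First grow a breadth-first tree of depth $2j-h$ from $v_0$. Discard the cops of the main team that lie in it. Declare the positions of the others discovered, call them their \emph{posts}, and grow a tree of depth $h$ from each post. When the robber or a post moves to a child, we expand the leaves below that child at the end of the round. Thus the depths are restored, and the current leaves are always unexpanded.

By Lemma~\ref{l:typical}(a), we discover $O(T(d^{2j-h}+Kd^h))$ vertices. This is at most
$$
n_0=\begin{cases}\Lambda nd^{-h}\max\{\mu,d^{-0.9}\}&\text{in the dense case},\\ n^{0.8}&\text{in the sparse case},\end{cases}
$$
and $n_0\le n^{0.9}$. So each expansion gives a binomial number of children with mean $(1-O(n^{-0.1}))d$.

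Call an edge at an expanded vertex \emph{stray} if it is not a tree edge. Both ends of a stray edge are discovered, and no expansion queries it. Imagine that all unqueried pairs of discovered vertices are queried at the end. Then a stray edge is always found after both its ends are known, and each vertex is in at most $n_0$ such queries. Hence the number of stray edges at a vertex is dominated by $\Bin(n_0,p)$, and is w.o.p.\ at most $d/\log d$.

Since the robber's ranks are fixed, we know on discovering a vertex whether it lies at depth $j+r-1$ below $v_t$. The same argument shows that w.o.p.\ the number of stray edges at these vertices is
\begin{equation}\label{e:stray}
O(d^{j+r}n_0/n+\lambda)\le K/\Lambda^3.
\end{equation}
Indeed, the left side is $O(\Lambda d^{j-0.9})$ in the dense case and $n^{0.3+o(1)}$ in the sparse case.

Let $\sigma\to1$ sufficiently slowly if $d\gg\log n$, and let $\sigma=\sigma_0$ otherwise. Call a vertex \emph{fertile} if it has at least $\sigma d$ children. By the bound on stray edges, every expanded vertex outside $V_0$ is fertile. We discard the cops whose initial posts lie in $V_0$; w.o.p.\ only $o(K)$ cops have been discarded in all.

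By Lemma~\ref{l:growth}, w.o.p.\ every fertile vertex has at least $\sigma^2d^i$ descendants at depth $i$, once these have been generated. Also, at least $\sigma^2d$ of its children turn out to be fertile when they are expanded. This is automatic if $d\gg\log n$, and otherwise fails with probability $e^{-\Omega(d^2)}$.

\step{Step 2: one round of the main team}
Some vertices of the robber's tree will be \emph{marked}, and she will be caught if she reaches one. A descendant of $v_t$ is \emph{live} if all vertices after $v_t$ on the tree path to it are fertile and unmarked. The \emph{targets} in round $t$ are the live vertices at depth $j$ below $v_t$. After enlarging $\gamma$ by a factor $1+o(1)$, put $M=\gamma d^jg_t^{j-1}$. Step 3 will show that
\begin{equation}\label{e:targets}
\text{at most }M/(dg_t)^i\text{ targets lie below }v_{t+i}\qquad(0\le i<j),
\end{equation}
and that all but $o(K)$ cops of the team are at their posts.

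Each of these cops takes $D=\sigma^2d$ fertile children of his post as options. (When $h=1$, any children will do.) To each option we attach $\sigma^2d^{h-1}$ leaves below it, or the option itself if $h=1$. To each target we attach $\sigma^2d^{j-h}$ leaves below it. An option \emph{contains} a target if an edge joins their attached sets. Their distance is then at most $(h-1)+1+(j-h)=j$.

None of these pairs has been queried before, since both ends are unexpanded and the robber's leaves are new. Add dummy targets, with memberships decided by coins, to make exactly $M$. We obtain a covering instance that is independent of the past.

If $d\gg\log n$, Theorem~\ref{t:cover}(a) applies with $z=z_t$. If $d=O(\log n)$, then $M$, $D$ and $q'$ differ from the values required there by constant factors. In that case we split the elements into a bounded number of parts, each with its own cops, and let a bounded number of cops simulate one player. Taking unions of their options increases $q'$, and concatenating their lists increases $D$. In both cases, w.o.p.\ we get a solution covering exactly $fM$ elements, where $f=1-e^{-(z_t+2\eta)/j}$.

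We relabel the elements by a uniformly random permutation, and choose the solution as a function of the relabelled instance. By symmetry, the permutation is independent of that instance. Each cop moves to his chosen option, which becomes his post. The robber then moves to $v_{t+1}$.

Reveal the labels of the targets below $v_{t+1}$ one at a time. By~\eqref{e:targets}, w.o.p.\ at most $2fM/(dg_t)$ of them are covered. Until this bound is exceeded, the next target lies in a block not met before with conditional probability at least
$$
f\Big(1-\frac{2d^{0.2}}{dg_t}\Big)\ge1-g_{t+j}.
$$
The inequality holds because $f-(1-g_{t+j})\ge g_t\eta/(2j)$, $f\le(\zeta+1)/j$ and $g_t^2\ge d^{-0.76}$. Using an extra coin, we can therefore mark each target with conditional probability exactly $1-g_{t+j}$, in such a way that marked targets lie in different blocks. For convenience, we mark the other vertices at this depth below $v_{t+1}$ at random with the same probability. They are not live, so these marks have no effect.

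The cop whose block contains a marked target $w$ walks towards $w$ for as long as the robber is on the tree path to $w$. If she continues to $w$, he has $j$ moves and catches her there. If she turns off, he retraces his steps to his post and rejoins the team.

\step{Step 3: counting live vertices and absent cops}
Given the past, each number of children is dominated by $\Bin(n,p)$, and each mark has a prescribed probability. So we can couple the robber's tree with a larger Galton--Watson tree, with offspring law $\Bin(n,p)$, whose vertices in generation $t$ are marked independently with probability $1-g_t$.

W.o.p.\ $v_t$ has at most $\gamma dg_t$ unmarked children. This follows from Chernoff's inequality in the dense case, and from $g_t\to1$ in the sparse case. As $g_t$ is nonincreasing, Lemma~\ref{l:growth} shows that w.o.p.\ there are at most $\gamma(dg_t)^i$ live vertices at depth $i$ below $v_t$ once that depth has been marked. Just before it is marked, there are at most $\gamma d(dg_t)^{i-1}$. Applying this at $v_t,\dots,v_{t+j-1}$ gives~\eqref{e:targets}.

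A cop who is sent off after round $t$ and is still absent in round $t+i$ has his target at or below $v_{t+\lceil i/2\rceil}$, so $i\le2j$. W.o.p.\ there are at most $2fM/(dg_t)^{\lceil i/2\rceil}+O(\lambda)$ such marked targets, and $fM=O(Kd^{0.2})$. So the number of cops absent in any round is $O(Kd^{0.2-0.62}+j\lambda)=o(K)$.

\step{Step 4: a second team in the sparse part of the valley}
In this range only, we add $\eps K$ cops, who act from round $T-j-1$ on. They follow Steps 1 and 2 with trees of depth $h+2$ and with targets at depth $j+1$. The bound $n_0$ is unaffected, and now $q'=\Theta(dq)$. By Step 3, we may take the number of elements to be
$$
M'=\Theta(d^{j+1}e^{-\zeta})\le d^{-\Omega(1)}n/d^{j+1}.
$$
By (G2), a fraction $200(\log d)/j$ of them can be covered, with blocks of size one, by
$$
O\Big(\frac{M'\log d}j+\frac{\log d}{jd^2q}\Big)+o(K)=o(K)
$$
cops. As in Steps 2 and 3, this team adds independent marks with probability $100(\log d)/j$, and only $o(K)$ of its members are absent at any time.

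\step{Step 5: the reserve teams}
We first deal with a robber who leaves the tree. If she does so in her first $j+r$ moves, those moves form an irregular walk from $v_0$. In the dense case, Lemma~\ref{l:walks} bounds the number of such walks by $O(d^{j+r-2}\log n+d^{2r}\mu)$. In the sparse case $e_i(v_0)=0$ for $i\le j/4$, and the bound is $n^{3/8+o(1)}$. Both are at most $K/\Lambda^3$. One reserve team sets off in round 0 for the unguarded ends of these walks, and catches her in round $j+r$.

Similarly, for $1\le t\le T$, a reserve team sets off in round $t$ for the far ends of the stray edges counted in~\eqref{e:stray}. It catches a robber who first leaves the tree on her way to $v_{t+j+r}$. So she must follow the tree down to $v_{T+j+r}$, avoiding marked and infertile vertices.

From generation $T$ on, a vertex stays unmarked with probability at most $g$, where $g=e^{-\zeta/j}$ in the dense case and $g=d^{-100/j}$ in the sparse case. The cops know $G$ and their coins, so in round $T$ they can compute the marks that every continuation would produce. By Step 3, the robber has at most $\gamma dg$ choices at each of her next $r+1$ moves. After these, she has at most $\gamma(dg)^{j-1}$ choices for the remaining $j-1$ moves together. This leaves $O((dg)^{j+r})$ possibilities for $v_{T+j+r}$, and
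$$
(dg)^{j+r}=\begin{cases}
d^{j-0.2}&\text{dense case, outside the valley},\\
(d^2\mu)^{-\eps/4}\,n/d^{j+1}&\text{dense case, in the valley},\\
d^{j-60}&\text{sparse case}.
\end{cases}
$$
Each of these is $o(K/\Lambda^3)$. The last reserve team sets off in round $T$, occupies all these vertices, and catches the robber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper} for $j=1$]
Here $d\ge n^{1/4}$. Put $k=(1+\eps)K$ cops on fixed distinct vertices. We may assume that none is in $N(v_0,1)$. By a union bound, it suffices to win w.o.p.\ for each $v_0$.

Outside the valley, first expose $N(v_0,1)$. Then find for each cop in turn $D=\min\{d,n/k\}/4$ undiscovered neighbours. This succeeds w.o.p., as at least $n/2$ vertices always remain undiscovered. The pairs between these neighbours and $S(v_0,1)$ form a covering instance with $q'=p$. By Theorem~\ref{t:cover}(b), the cops can dominate $S(v_0,1)$ in one move. The robber has to move, and is caught.

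In the valley, run the exploration of Step 1 for two rounds, with all trees of depth one. In each round, Theorem~\ref{t:cover}(b) lets the cops dominate all but $de^{-\zeta}$ children of the robber's vertex. Only $O(Kd)=O(nd^{-0.9})$ vertices are discovered, so w.o.p.\ there are $O(d^{0.1})\le de^{-\zeta}$ stray edges at $v_1$. Hence at most $2d^2e^{-2\zeta}\le Kd^{-\Omega(1)}$ vertices $v_2$ can be reached without capture. By Lemma~\ref{l:hall}, a reserve team of $K/\Lambda$ cops that sets off in round 0 occupies them in three moves.
\end{proof}

It remains to maximise $K$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $p=\Omega(1)$, there is a.a.s.\ a dominating set of size $O(\log n)$. Otherwise Theorem~\ref{t:upper} applies. We return to the indexing of Theorem~\ref{t:formula}, so that $\log n\le3j\log d$.

In cases (i) and (iii), the quantity $K^2j^2(\log d)/n$ is at most $y\log^2y$, where $y=\min\{\mu/\log d,\,\log d/\mu\}\to0$. In cases (iv)--(vi) it is at most $d^{-\Omega(1)}$, and in case (ii) it is $\Theta(1)$. Hence $K=O(\sqrt{n\log d}/\log n)$ always, and $K=o(\sqrt{n/\log n})$ unless we are in case (ii) with $j$ bounded.

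In that case $c(G)\sim K$ a.a.s., and $\log n\sim2j\log d$. Thus
$$
K^2=\frac{nxF_j(x)}{\log d}\sim2jxF_j(x)\,\frac n{\log n}.
$$
Put $\pi=e^{-x}$. For $j\ge2$, use $H(g,\pi)\le(\pi-g)^2/(\pi(1-\pi))$ and maximise over $g$ to get
$$
jxF_j(x)\le\frac{4j}{(j+1)^2}\Big(\frac{j-1}{j+1}\Big)^{j-1}\frac{x\pi^j}{1-\pi}\le\frac89\cdot\frac13<\log^22.
$$

For $j=1$ we have $xF_1(x)=\log\pi\,\log(1-\pi)$, which is symmetric about $\pi=1/2$. Its derivative in $\pi$ has the sign of $(1-\pi)\log(1-\pi)-\pi\log\pi$. That function is strictly concave on $[0,1/2]$ and vanishes at both ends. So the unique maximum is $\log^22$, attained at $x=\log2$. Finally, $x\to\log2$ if and only if $\mu\sim\log d$, that is, $d^2\sim(n\log n)/2$.
\end{proof}

\section{Final remarks}

First, we have not found the leading constant in case (vi) of Theorem~\ref{t:formula}. There a cop has on average a bounded number of moves that close $m$ targets at once, and the covering problem becomes a matching problem in a sparse random hypergraph.

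Second, for $d=O(\log n)$ we prove only $c(G)=O(K)=O(\sqrt{n\log\log n}/\log n)$. This is enough for Theorem~\ref{t:main}. We expect the constants of Theorem~\ref{t:formula} to change in this range, because the cops can wait at vertices of unusually large degree.

Third, since $\Gnp$ is a.a.s.\ disconnected when $d\le0.9\log n$, Theorem~\ref{t:main} shows for every $p$ that a.a.s.\ $G$ is disconnected or $c(G)<\sqrt{n/\log n}$. It is natural to ask for the same bound on the giant component at every density. Our exploration relies on $d=\Omega(\log n)$, and we do not prove this.

\begin{thebibliography}{99}

\bibitem{af} M. Aigner and M. Fromme, A game of cops and robbers, \emph{Discrete Appl. Math.} \textbf{8} (1984), 1--12.

\bibitem{bkl} B. Bollob\'as, G. Kun and I. Leader, Cops and robbers in a random graph, \emph{J. Combin. Theory Ser. B} \textbf{103} (2013), 226--236.

\bibitem{bpw} A. Bonato, P. Pra\l{}at and C. Wang, Pursuit-evasion in models of complex networks, \emph{Internet Math.} \textbf{4} (2007), 419--436.

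\bibitem{bhms} P. Bradshaw, S. A. Hosseini, B. Mohar and L. Stacho, On the cop number of graphs of high girth, arXiv:2005.10849.

\bibitem{dias} G. Dias do Couto, On Meyniel's conjecture in random hypergraphs, arXiv:2606.27066.

\bibitem{erde} J. Erde, A proof of the weak Meyniel conjecture, arXiv:2611.36721.

\bibitem{f} P. Frankl, Cops and robbers in graphs with large girth and Cayley graphs, \emph{Discrete Appl. Math.} \textbf{17} (1987), 301--305.

\bibitem{jlr} S. Janson, T. \L{}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, New York, 2000.

\bibitem{lp} T. \L{}uczak and P. Pra\l{}at, Chasing robbers on random graphs: zigzag theorem, \emph{Random Structures Algorithms} \textbf{37} (2010), 516--524.

\bibitem{mnsz} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, A second moment proof of the spread lemma, arXiv:2209.11347.

\bibitem{nw} R. Nowakowski and P. Winkler, Vertex-to-vertex pursuit in a graph, \emph{Discrete Math.} \textbf{43} (1983), 235--239.

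\bibitem{pw} P. Pra\l{}at and N. Wormald, Meyniel's conjecture holds for random graphs, \emph{Random Structures Algorithms} \textbf{48} (2016), 396--421; arXiv:1301.2841.

\bibitem{pw2} P. Pra\l{}at and N. Wormald, Meyniel's conjecture holds for random $d$-regular graphs, \emph{Random Structures Algorithms} \textbf{55} (2019), 719--741.

\bibitem{q} A. Quilliot, \emph{Jeux et pointes fixes sur les graphes}, Th\`ese de 3\`eme cycle, Universit\'e de Paris VI, 1978.

\bibitem{ros} M. Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, \emph{Electron. J. Combin.} \textbf{27}(3) (2020); arXiv:2006.09094.

\end{thebibliography}

\end{document}
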